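\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand\pa{\partial}
\newcommand\db{\overline{\partial}}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\cR{\mathcal R}
\newcommand\ddc{\mathrm{dd}^c}
\newcommand\ih{\tfrac{\sqrt{-1}}{2}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title[Calabi-Yau metrics on $\bbC^n$ from a barrier]{Complete Calabi-Yau metrics on $\bbC^n$ from one explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $\bbC^n$, $n\ge 3$, carries a complete Calabi-Yau metric of Euclidean volume growth with tangent cone $\bbC\times V$ at infinity, where $V$ is the cone over any K\"ahler-Einstein Fano hypersurface of degree at least two in $\bbC\bbP^{n-1}$. The global estimates all come from the maximum principle. No gluing or weighted linear theory is needed.
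\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a Calabi-Yau metric we mean a Ricci-flat K\"ahler metric with a parallel holomorphic volume form. Tian \cite{Tian} conjectured that a complete Calabi-Yau metric on $\bbC^n$ with Euclidean volume growth must be flat. This was disproved in 2017 by Li \cite{Li} for $n=3$, and by Conlon and Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz} for all $n\ge 3$.

These three constructions share a plan. An asymptotically conical Calabi-Yau metric on a smoothing of a cone, supplied in general by \cite{CH}, is inserted along the singular rays of the intended tangent cone. The decay of the Ricci potential is then improved by solving linear equations, until an existence theory of Tian-Yau type \cite{TY1,TY2} applies. The linear step is the hardest. It is carried out by explicit computation in \cite{Li}, by heat kernel bounds and the edge calculus in \cite{CR}, and by patching inverses on model spaces in \cite{Sz}. Extensions of these constructions appear in \cite{Firester,CR2}. Very recently, Liu \cite{Liu} obtained a much more general existence theorem by a different route, through uniform estimates on projective compactifications and an iteration of harmonic corrections.

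The aim of this note is to prove the main theorem of \cite{CR} without any of these steps. Let $n\ge 3$ and let $P$ be a homogeneous polynomial on $\bbC^n$ of degree $k$, with $2\le k\le n-1$. Suppose that the hypersurface $F\subset\bbC\bbP^{n-1}$ defined by $P$ is smooth and K\"ahler-Einstein. The Calabi ansatz \cite{Calabi} then makes $V:=P^{-1}(0)\subset\bbC^n$ into a Calabi-Yau cone.

\begin{theorem}[\cite{CR,Sz}]\label{main}
For every such $P$, there is a complete Calabi-Yau metric on $\bbC^n$ of Euclidean volume growth whose tangent cone at infinity is $\bbC\times V$. It is not isometric to the Euclidean metric.
\end{theorem}

\begin{remark}
The papers \cite{Li,CR,Sz} also describe the metric more finely near the singular rays, and \cite{Sz,Liu} allow more general cones. We do not reprove these further results.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{main}}

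Extend the radial function $r$ of $V$ homogeneously to $\bbC^n$, let $\psi$ be $r^2$ smoothed near the origin, and put $\omega_0=\ih\pa\db(\psi+|P|^2)$. This is the outer part of the ansatz used in \cite{Li,CR,Sz}, which goes back to unpublished work of Hein and Naber. We use it on all of $\bbC^n$, although its Ricci potential $f$ does not even tend to zero at infinity. Two observations make this possible.

The first is that an explicit one-variable integral defines a function $b\ge 0$ with
$$
(\omega_0-\ih\pa\db b)^n\ge e^{|f|}\omega_0^n.
$$
Thus $-b$ is a subsolution of the Monge-Amp\`ere equation. By concavity $b$ is then automatically an upper barrier, so the unknown potential $v$ satisfies $|v|\le b$.

The second is that this bound is enough for a global second order estimate, even though $b$ is unbounded. Indeed $2b\le S\le C\psi$ for a function $S$ with small complex Hessian and plurisubharmonic logarithm, and the curvature of $\omega_0$ is $O(\psi^{-1})$. The usual Schwarz lemma argument then works with the bounded function $\log(1+v/S)$ in place of $v$.

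The analytic results that we quote are the Cheng-Yau existence theorem, the Chern-Lu inequality and the interior Evans-Krylov estimate; they are stated in \S~\ref{cy}. Several other ideas are borrowed. Passing to the limit in the Cheng-Yau equation is the scheme of \cite{TY1}. The formula for $b$ is a variant, with a parameter, of the radial subsolutions used for the real Monge-Amp\`ere equation \cite{CL,BLZ}. Second order estimates by the Chern-Lu inequality are well known, see \cite[\S~7]{JMR}, and a local estimate of Schwarz type is also an ingredient of \cite{Liu}. Finally, to identify the tangent cone we move points along the fibres of $P$, as Li does in \cite{Li}.

\subsection{Overview}
The metric $\omega_0$ is introduced in \S~\ref{mod} and the barrier in \S~\ref{bar}. We solve the Monge-Amp\`ere equation in \S~\ref{cy}, and determine the tangent cone in \S~\ref{tc}.

\section{A model K\"ahler metric on $\bbC^n$}\label{mod}

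We write $\ddc=\ih\pa\db$ and $\Delta_\omega=\tr_\omega\ddc$, and let $\mu$ be the Euclidean volume form. The letter $C$ denotes a positive constant that may change from line to line, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. Set
$$
m:=n-1\ge 2,\qquad a:=\frac{n-k}{n-1}\in(0,1),\qquad d:=\frac ka>k.
$$
The K\"ahler-Einstein metric on $F$ induces a Hermitian norm $\|\cdot\|$ on $\mathcal O(-1)|_F$, which we regard as a function on $V$. The form $\ddc\log\|z\|^2$ is the pull-back of a K\"ahler form on $F$, and the Ricci-flat cone metric on $V$ has K\"ahler form $\omega_V=\ddc\|z\|^{2a}$.

We begin with a standard extension argument, cf.\ \cite{CGZ}.

\begin{lemma}\label{ext}
The function $\|z\|^a$ extends to a smooth function $r>0$ on $\bbC^n\setminus\{0\}$ with $r(sz)=|s|^ar(z)$ for $s\in\bbC^*$, such that $\ddc r^2$ is a K\"ahler cone metric with radial function $r$. There is also a smooth strictly plurisubharmonic function $\psi\ge\max(1,r^2)$ on $\bbC^n$, equal to $r^2$ outside a compact set, such that $\log\psi$ is plurisubharmonic.
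\end{lemma}
\begin{proof}
Let $M(x,y)\ge\max(x,y)$ be a regularized maximum. That is, $M$ is smooth, convex and non-decreasing in each variable, $M(x+t,y+t)=M(x,y)+t$, and $M=\max$ when $|x-y|\ge1$.

Extend $\|\cdot\|$ to any smooth Hermitian norm on $\mathcal O(-1)\to\bbC\bbP^{n-1}$, and put $q=|P|^2/|z|^{2k}$. Consider
$$
\ell_1=\log\|z\|^2+N_1q,\qquad \ell_2=\log|z|^2+\tfrac1{2k}\log q+N_2,
$$
and view $\ddc\ell_i$ as forms on $\bbC\bbP^{n-1}$. Along $F$, the form $\ddc q$ is semipositive with kernel $TF$. So for $N_1$ large, $\ddc\ell_1>0$ on some neighbourhood $\{q<q_0\}$ of $F$. Off $F$, we have $\ddc\ell_2=\frac12\ddc\log|z|^2>0$. Choose $N_2$ so that $\ell_2>\ell_1+1$ on $\{q\ge q_0\}$. Then $\ell=M(\ell_1,\ell_2)$ equals $\ell_1$ near $F$, and $\ddc\ell$ is a K\"ahler form on $\bbC\bbP^{n-1}$. We take $r^2=e^{a\ell}$. The kernel of $\ddc\log r^2$ is the radial complex line, on which $\pa r\ne0$, so $\ddc r^2>0$.

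Now put $\log\psi=M\left(\log r^2,\frac a2\log(1+|z|^2)\right)$, a smooth plurisubharmonic function on $\bbC^n$. It is strictly plurisubharmonic where $\pa_yM>0$. At the other points, $\pa\log\psi=\pa\log r^2$ and $\ddc\log\psi\ge\ddc\log r^2$. In both cases $\ddc\psi>0$.
\end{proof}

When $k=2$ we make a specific choice of $r$. The Fubini-Study metric restricts to a K\"ahler-Einstein metric on the standard quadric. Such a metric is unique up to scale and automorphisms \cite{BM}, and the automorphisms of a quadric are linear. After a linear change of coordinates we may therefore take
\begin{equation}\label{quadric}
P=z_1^2+\dots+z_n^2\quad\mbox{and}\quad r=|z|^a\qquad\mbox{if } k=2.
\end{equation}

For any $k$, define
$$
u:=\psi+|P|^2,\qquad \alpha:=\ddc\psi,\qquad \tau:=\ddc|P|^2,\qquad \omega_0:=\ddc u=\alpha+\tau,\qquad w:=\frac{u}{\psi^d}.
$$
Since $|P|\le Cr^d$, the function $w$ is bounded. Sums of functions with plurisubharmonic logarithm have the same property, so $\log(u+K)$ is plurisubharmonic for every constant $K\ge0$. In particular $\ih\pa u\wedge\db u\le u\,\omega_0$. Hence the proper function $\sqrt u$ is Lipschitz for $\omega_0$, and $\omega_0$ is complete.

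Because $k+am=n$, the positive function $n\,\tau\wedge(\ddc r^2)^m/\mu$ is $\bbC^*$-invariant, so it descends to $\bbC\bbP^{n-1}$. On $V\setminus\{0\}$ it is a constant multiple of $\omega_V^m/(\Omega\wedge\overline\Omega)$, where $\Omega$ is the residue of $dz_1\wedge\dots\wedge dz_n/P$. As $\omega_V$ is Ricci-flat, its logarithm is pluriharmonic on the compact connected manifold $F$. The function is thus equal to a constant $c_0>0$ on $F$. Define the Ricci potential $f$ by
$$
e^f\omega_0^n=c_0\mu.
$$
Since $\tau\wedge\tau=0$, outside a compact set we have
\begin{equation}\label{split}
e^{-f}=f_1+f_2,\qquad f_1:=\frac{n\,\tau\wedge(\ddc r^2)^m}{c_0\mu},\qquad f_2:=\frac{(\ddc r^2)^n}{c_0\mu}.
\end{equation}
Here $f_1$ and $r^{2d-2}f_2$ are smooth positive functions on $\bbC\bbP^{n-1}$, and $f_1=1$ on $F$. In particular $f$ is bounded.

\begin{lemma}\label{decay}
There is $p\in(0,1)$ such that $\gamma:=pd$ satisfies $1+p<\gamma<2$ and $|f|\le Cw^p$.
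\end{lemma}
\begin{proof}
Since $f_1-1$ vanishes on $F$, we have $|f_1-1|\le C|P|/r^d$. So outside a compact set, $|f_1-1|\le Cw^{1/2}$ and $f_2\le C\psi^{1-d}\le Cw$. It follows that $|f|\le Cw^{1/2}$ everywhere.

If $k=2$, we use \eqref{quadric}. The form $\ddc r^2$ has eigenvalue $a^2|z|^{2a-2}$ on the radial line and $a|z|^{2a-2}$ on its orthogonal complement. The squared Euclidean norm of $\pa P$ is $4|z|^2$, and that of its radial part is $4|P|^2/|z|^2$. Hence
$$
f_1=1+(a^{-1}-1)\frac{|P|^2}{|z|^4}=1+(a^{-1}-1)\frac{|P|^2}{r^{2d}},
$$
and in this case $|f|\le Cw$.

Now $\frac1{d-1}<1$ and $\frac d{d-1}<2$ because $d>2$, while $\frac1{d-1}<\frac12$ if $k\ge3$. Any $p$ slightly larger than $\frac1{d-1}$ will therefore do.
\end{proof}

\begin{lemma}\label{charts}
Each $x\in\bbC^n$ is the centre of a holomorphic coordinate ball of fixed radius on which the following hold, with constants independent of $x$:
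\begin{itemize}
\item $\psi\asymp\psi(x)$ and $u\asymp u(x)$;
\item $\psi(x)^{-1}\omega_0$ is uniformly equivalent to the Euclidean metric of the chart;
\item $f$ and the coefficients of $\psi(x)^{-1}\omega_0$ have bounded derivatives of every order.
\end{itemize}
In particular, the curvature of $\omega_0$ is $O(\psi^{-1})$.
\end{lemma}
\begin{proof}
By compactness we may assume that $R:=r(x)$ is large. Pull back by the dilation $z\mapsto R^{1/a}z$. Then $x$ becomes a point $x'$ of the compact set $\{r=1\}$, and $R^{-2}\omega_0$ becomes $\ddc r^2+R^{2d-2}\tau$. Since $\pa P\neq0$ on $\{r=1\}$, there are holomorphic coordinates $(\zeta',\zeta_n)$ centred at $x'$, with size and bounds independent of $x'$, such that $\zeta_n=P-P(x')$. Substitute $\zeta_n=R^{1-d}t$ and let $(\zeta',t)$ range over a small fixed ball. In these coordinates,
$$
R^{-2}\omega_0=\ddc\left(r^2(\zeta',R^{1-d}t)+|t|^2\right),\qquad e^{-f}=(f_1+R^{2-2d}f_2)(\zeta',R^{1-d}t).
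$$
As $R^{1-d}\le1$, the last two assertions follow. On this chart the original functions satisfy $\psi\asymp R^2$ and $|P-P(x)|=R|t|$, which gives the first.
\end{proof}

\section{Construction of a barrier}\label{bar}

\begin{proposition}\label{barrier}
There is a smooth function $b$ on $\bbC^n$ with $0\le b\le C\psi w^p$ such that
$$
\omega_b:=\omega_0-\ddc b>0\qquad\mbox{and}\qquad \omega_b^n\ge e^{|f|}\omega_0^n.
$$
\end{proposition}
\begin{proof}
Let $A\ge1$ be a large constant. For $y\ge1$ and $T\ge0$, put
$$
E(y,T):=A\,\frac{(T+Ay)^p}{y^{\gamma}},\qquad h:=(1+E)^{1/m},\qquad B(y,T):=\int_y^\infty\bigl(h(s,T)-1\bigr)\,ds.
$$
The barrier is
$$
b:=B(\psi,|P|^2).
$$
For $s\ge y$ we have $0\le h(s,T)-1\le E(s,T)\le E(y,T)(s/y)^{p-\gamma}$. Since $\gamma-p>1$, the integral converges and $B\le yE/(\gamma-p-1)$. The $T$-derivatives of the integrand decay faster still, so $B$ is smooth and we may differentiate under the integral. At $(y,T)=(\psi,|P|^2)$,
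\begin{equation}\label{E}
Aw^p\le E\le A^{1+p}w^p.
\end{equation}
This gives the bound on $b$ once $A$ is fixed.

Write $\theta:=E/(1+E)\in(0,1)$. Then
$$
h_y=-\frac{\theta h}{my}\left(\gamma-\frac{pAy}{T+Ay}\right),\qquad h_T=\frac{\theta h}{m}\,\frac{p}{T+Ay}.
$$
Using $p<1<\gamma-p$, we read off
\begin{equation}\label{derivs}
yh_y\ge-\frac\gamma m\,\theta h,\qquad Ty\,h_T^2\le\frac{(\theta h)^2}{A},\qquad h_T\le-\frac{h_y}{A}.
\end{equation}
Moreover $h$ is concave in $T$, so $B_{TT}\le0$. Integrating the last inequality in \eqref{derivs} from $y$ to $\infty$, and using $1-h^{-1}\le1-h^{-m}=\theta$, we get
\begin{equation}\label{BT}
B_T+TB_{TT}\le\frac{h-1}{A}\le\frac{\theta h}{A}.
\end{equation}

Let $\sigma:=\psi^{-1}\ih\pa\psi\wedge\db\psi$. This form has rank at most one, and $0\le\sigma\le\alpha$ because $\log\psi$ is plurisubharmonic. Since $1-B_y=h$, the chain rule gives, at $(y,T)=(\psi,|P|^2)$,
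$$
\omega_b=h\alpha+yh_y\,\sigma+h_T\,\ih\left(\pa\psi\wedge\db|P|^2+\pa|P|^2\wedge\db\psi\right)+(1-B_T-TB_{TT})\,\tau.
$$
As $\gamma<2\le m$, we can write $\gamma/m=1-3\delta$ with $\delta>0$. By the Cauchy-Schwarz inequality and the second inequality in \eqref{derivs}, the mixed term is at least $-\theta h\left(\delta\sigma+(\delta A)^{-1}\tau\right)$. With \eqref{derivs} and \eqref{BT}, this yields
$$
\omega_b\ge h\beta+\left(1-(1+\delta^{-1})\frac{h}{A}\,\theta\right)\tau,\qquad\mbox{where}\quad\beta:=\alpha-(1-2\delta)\theta\sigma\ge2\delta\alpha.
$$
By \eqref{E} and the boundedness of $w$, we have $h\le CA^{(1+p)/2}$ on $\bbC^n$, with $C$ independent of $A$. Since $p<1$, for $A$ large we obtain $(1+\delta^{-1})h/A\le\delta$. Therefore
$$
\omega_b\ge h\beta+(1-\delta\theta)\tau>0.
$$

It remains to take the top power. Since $\sigma\le\omega_0$ has rank at most one, $(\beta+\tau)^n\ge(1-(1-2\delta)\theta)\,\omega_0^n$. Using $\tau\wedge\tau=0$ and $h\ge1$, we find
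$$
\omega_b^n\ge h^m(1-\delta\theta)(\beta+\tau)^n\ge(1+E)\bigl(1-(1-\delta)\theta\bigr)\omega_0^n=(1+\delta E)\,\omega_0^n.
$$
Finally, $e^{|f|}\le1+Cw^p$ by Lemma~\ref{decay}. By \eqref{E}, this is at most $1+\delta E$ when $A$ is large.
\end{proof}

\section{Solving the complex Monge-Amp\`ere equation}\label{cy}

We will use the following three classical results.

\smallskip
\noindent\textbf{The Cheng-Yau theorem} \cite[Theorem~4.4]{CY}. Let $(X,\omega')$ be a complete K\"ahler manifold of dimension $n$ and let $f'$ be a smooth function. Suppose that each point is the centre of a holomorphic coordinate ball of fixed radius on which $\omega'$ is uniformly equivalent to the Euclidean metric, and on which $\omega'$ and $f'$ are uniformly bounded in every $C^j$ norm. Then for each $\epsilon>0$ there is a bounded smooth function $v$ such that
\begin{equation}\label{CYeq}
(\omega'+\ddc v)^n=e^{f'+\epsilon v}(\omega')^n
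\end{equation}
and $\omega'+\ddc v\asymp\omega'$, with constants depending on $\epsilon$.

\smallskip
\noindent\textbf{The interior estimate} (Evans-Krylov and Schauder; see \cite[Theorem~3.1]{Blocki}). Let $v$ be a smooth solution of \eqref{CYeq} on a ball in $\bbC^n$, with $0\le\epsilon\le1$. Suppose that $\omega'$ and $\omega'+\ddc v$ are uniformly equivalent to the Euclidean metric, that $v$ is bounded, and that $\omega'$ and $f'$ are bounded in every $C^j$ norm. Then every $C^j$ norm of $v$ on the concentric ball of half the radius is bounded in terms of these data.

\smallskip
\noindent\textbf{The Chern-Lu inequality} \cite{Lu,Yau}. Let $\varphi:(X,\omega)\to(Y,\omega_Y)$ be a holomorphic map of K\"ahler manifolds and put $\Lambda=\tr_\omega\varphi^*\omega_Y$. If $\Lambda(x)>0$ and the bisectional curvature of $\omega_Y$ at $\varphi(x)$ is at most $\kappa\ge0$, then at $x$
\begin{equation}\label{CL}
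\Delta_\omega\log\Lambda\ge\frac{\langle\Ric(\omega),\varphi^*\omega_Y\rangle_\omega}{\Lambda}-\kappa\Lambda.
\end{equation}
Here $\Ric(\omega)=-\ddc\log\omega^n$, and the inner product is normalized by $\langle\omega,\cdot\rangle_\omega=\tr_\omega$.

\smallskip
Since $\omega_0$ has a proper potential, the maximum principle at infinity is elementary.

\begin{lemma}\label{mp}
Let $\omega\asymp\omega_0$ be a K\"ahler form, and let $Q:\bbC^n\to[-\infty,\infty)$ be continuous, bounded above and smooth where finite. If $\Delta_\omega Q$ has a positive lower bound on $\{Q>t\}$, then $Q\le t$. In particular, if $\Delta_\omega Q\ge\epsilon Q$ on $\{Q>0\}$ for some $\epsilon>0$, then $Q\le0$.
\end{lemma}
\begin{proof}
Otherwise, for all small $\eta>0$, the function $Q-\eta u$ attains its maximum at a point of $\{Q>t\}$. There $\Delta_\omega Q\le\eta\tr_\omega\omega_0\le C\eta$, which is impossible for small $\eta$. The last claim follows by letting $t\searrow0$.
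\end{proof}

Since $\psi\ge1$, dilating the charts of Lemma~\ref{charts} by $\sqrt{\psi(x)}$ shows that the Cheng-Yau theorem applies to $\omega_0$ and $f$. For $0<\epsilon\le1$, we thus have a bounded function $v_\epsilon$ such that $\omega_\epsilon:=\omega_0+\ddc v_\epsilon$ is equivalent to $\omega_0$ and
\begin{equation}\label{MA}
\omega_\epsilon^n=e^{f+\epsilon v_\epsilon}\omega_0^n=c_0e^{\epsilon v_\epsilon}\mu,\qquad\mbox{so that}\qquad\Ric(\omega_\epsilon)=\epsilon(\omega_0-\omega_\epsilon).
\end{equation}

\begin{proposition}\label{apriori}
With $C$ independent of $\epsilon$, we have
$$
\mathrm{(i)}\ \ |v_\epsilon|\le b,\qquad\quad\mathrm{(ii)}\ \ \omega_\epsilon\ge\tau,\qquad\quad\mathrm{(iii)}\ \ \omega_\epsilon\ge C^{-1}\omega_0.
$$
\end{proposition}
\begin{proof}
Write $v=v_\epsilon$ and $\omega=\omega_\epsilon$.

(i) Any two K\"ahler forms satisfy $\tr_{\omega'}(\omega''-\omega')\ge\log\left((\omega'')^n/(\omega')^n\right)$, because $x-1\ge\log x$. By \eqref{MA} and Proposition~\ref{barrier}, we therefore have
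\begin{align*}
\Delta_{\omega_0}(v-b)&=\tr_{\omega_0}(\omega-\omega_0)+\tr_{\omega_0}(\omega_b-\omega_0)\ge f+\epsilon v+|f|\ge\epsilon(v-b),\\
\Delta_{\omega}(-v-b)&=\tr_\omega(\omega_b-\omega)\ge|f|-f-\epsilon v\ge\epsilon(-v-b).
\end{align*}
Both $v-b$ and $-v-b$ are bounded above, so they are nonpositive by Lemma~\ref{mp}.

(ii) Apply \eqref{CL} to $P:\bbC^n\to\bbC$, with $\Lambda=\tr_\omega\tau$ and $\kappa=0$. Since $\omega_0\ge\tau\ge0$ and $\tau$ has rank at most one, $\langle\omega_0,\tau\rangle_\omega\ge\langle\tau,\tau\rangle_\omega=\Lambda^2$. Hence
$$
\Delta_\omega\log\Lambda\ge\epsilon(\Lambda-1)\ge\epsilon\log\Lambda,
$$
and Lemma~\ref{mp} gives $\Lambda\le1$.

(iii) Now let $\Lambda=\tr_\omega\omega_0$ and apply \eqref{CL} to the identity map. Using $\langle\omega_0,\omega_0\rangle_\omega\ge\Lambda^2/n$ and the curvature bound of Lemma~\ref{charts}, we get
\begin{equation}\label{CL2}
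\Delta_\omega\log\Lambda\ge\epsilon\left(\frac\Lambda n-1\right)-C_1\frac{\Lambda}{\psi}.
\end{equation}
Since $p>1/d$ and $w$ is bounded, (i) gives $|v|\le C\psi w^p\le C_0\psi w^{1/d}=C_0u^{1/d}$. Put $S:=2C_0(u+K)^{1/d}$, where the constant $K$ is so large that
$$
\ddc S\le\tfrac{2C_0}{d}K^{\frac1d-1}\omega_0\le\tfrac12\omega_0.
$$
Then $2|v|\le S\le C_2\psi$, and $\log S$ is plurisubharmonic. The function $H:=\log S-\log(S+v)$ therefore satisfies $|H|\le\log2$ and
$$
\Delta_\omega H\ge-\frac{\Delta_\omega S+\Delta_\omega v}{S+v}\ge\frac{\Lambda/2-n}{S+v},
$$
where we used $\Delta_\omega v=n-\Lambda$. Where $\Lambda\ge4n$, the right side is at least $\Lambda/(6C_2\psi)$. Set $C_3:=6C_1C_2$ and $Q:=\log\Lambda+C_3H$. By \eqref{CL2}, $\Delta_\omega Q\ge3\epsilon$ wherever $\Lambda\ge4n$, and in particular wherever $Q>\log(4n)+C_3\log2$. By Lemma~\ref{mp}, $Q$ never exceeds this value. Thus $\Lambda\le4^{C_3+1}n$, and none of the constants depends on $\epsilon$.
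\end{proof}

\begin{theorem}\label{exist}
There is a K\"ahler form $\omega=\omega_0+\ddc v$ on $\bbC^n$ such that
$$
\omega^n=c_0\mu,\qquad\omega\asymp\omega_0,\qquad\omega\ge\tau,\qquad|\omega-\omega_0|_{\omega_0}\le Cw^{p/3}.
$$
In particular, $\omega$ defines a complete Calabi-Yau metric $g$.
\end{theorem}
\begin{proof}
On each compact set, Proposition~\ref{apriori} and \eqref{MA} bound $|v_\epsilon|$, and bound $\omega_\epsilon$ from above and below, uniformly in $\epsilon$. By the interior estimate, $v_\epsilon$ converges locally smoothly along some sequence $\epsilon\to0$. The limit $v$ satisfies $|v|\le b$, $\omega\ge\tau$, $\omega\ge C^{-1}\omega_0$ and $\omega^n=e^f\omega_0^n=c_0\mu$. As $f$ is bounded, we also get $\omega\le C\omega_0$. Thus $\omega$ is complete and Ricci-flat. The form $dz_1\wedge\dots\wedge dz_n$ has constant norm, so it is parallel.

In the chart of Lemma~\ref{charts} centred at $x$, the function $\widetilde v=v/\psi(x)$ solves \eqref{CYeq} with $\omega'=\omega_0/\psi(x)$, $f'=f$ and $\epsilon=0$. It satisfies $|\widetilde v|\le Cw(x)^p\le C$. The interior estimate bounds its $C^3$ norm on the half ball independently of $x$. The last estimate of the theorem now follows from the interpolation inequality $\|\widetilde v\|_{C^2}\le C\|\widetilde v\|_{C^0}^{1/3}\|\widetilde v\|_{C^3}^{2/3}$.
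\end{proof}

\section{The tangent cone at infinity}\label{tc}

For $\lambda\ge1$, the map $x\mapsto(\lambda^{-1/a}x,\lambda^{-1}P(x))$ identifies $\bbC^n$ with
$$
W_\lambda:=\{(z,t)\in\bbC^n\times\bbC\;|\;P(z)=\lambda^{1-d}t\}.
$$
Let $g_\lambda$ be the metric on $W_\lambda$ corresponding to $\lambda^{-2}g$, and let $\dist_\lambda$ be its distance function. Let $W_\infty:=V\times\bbC$, with product metric $g_\infty$ and distance $\dist_\infty$. On these spaces $r$ stands for $r(z)$, with $r(0)=0$. Theorem~\ref{exist} has the following consequences.
\begin{itemize}
\item[(a)] We have $g_\lambda\ge|dt|^2$, since $\omega\ge\tau$.
\item[(b)] We have $r+|t|\le C(\dist_\lambda(0,\cdot)+\lambda^{-1})$, since $\sqrt u$ is Lipschitz for $g$.
\item[(c)] Uniformly on compact subsets of $(\bbC^n\setminus\{0\})\times\bbC$, the metric $g_\lambda$ agrees up to a factor $1+o(1)$ with the restriction of $\ddc(r^2+|t|^2)$ as $\lambda\to\infty$. Indeed, $w=O(\lambda^{2-2d})$ at the corresponding points of $\bbC^n$.
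\end{itemize}
The region near $z=0$ is controlled by the next lemma. In this section $C$ is independent of $\lambda$, $\delta$ and $D$.

\begin{lemma}\label{escape}
Fix $0<\delta<1\le D$. For $\lambda$ large, each point of $W_\lambda$ with $r\le\delta$ and $|t|\le D$ is joined to $\{r=\delta\}$ by a path in $W_\lambda$ of $g_\lambda$-length at most $C\delta$ along which $t$ is constant.
\end{lemma}
\begin{proof}
Since $a<1$, we have $\alpha\le C\ddc r^2$ on $\bbC^n\setminus\{0\}$. Hence $\omega\le C\ddc r^2$ along the fibres of $P$. It therefore suffices to find a path in $P^{-1}(s)$, where $s=\lambda^{1-d}t$, of length at most $3\delta$ for the cone metric $\ddc r^2$. If $s=0$, take a radial segment.

If $s\ne0$, the dilation by $s^{-1/k}$ maps $P^{-1}(s)$ to $P^{-1}(1)$ and multiplies $r$ and all lengths by $|s|^{-1/d}$. We must then join a point of $P^{-1}(1)\cap\{r\le R\}$ to $\{r=R\}$ within length $3R$, where $R=\delta|s|^{-1/d}$ tends to infinity with $\lambda$, uniformly in $t$.

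The norm of the gradient of $r$ along the fibres of $P$ is a continuous function on $\bbC\bbP^{n-1}$, equal to $1$ on $F$. So it is at least $\frac12$ on $P^{-1}(1)\cap\{r\ge R_0\}$ for some $R_0$. From a point with $R_0\le r\le R$, the gradient flow thus reaches $\{r=R\}$ within length $2R$. Finally, $P^{-1}(1)$ has no compact component, so its compact subset $\{r\le R_0\}$ lies within a fixed distance of $\{r=R_0\}$.
\end{proof}

\begin{proposition}\label{cone}
As $\lambda\to\infty$, $(W_\lambda,g_\lambda,0)$ converges to $(W_\infty,g_\infty,0)$ in the pointed Gromov-Hausdorff sense. Moreover, $g$ has Euclidean volume growth.
\end{proposition}
\begin{proof}
Fix $0<\delta<1\le D$. For $\lambda\le\infty$ and $L\ge1$, put $\cR_\lambda(L):=W_\lambda\cap\{\delta\le r\le L,\ |t|\le L\}$. The restriction of $P$ to the compact manifold $\{r=1\}$ has $0$ as a regular value. For small $s\in\bbC$ there is thus a smooth family of diffeomorphisms $\varphi_s:\{r=1,P=0\}\to\{r=1,P=s\}$ with $\varphi_0=\operatorname{Id}$. For $z\in V$ with $r(z)=1$, set
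$$
\Phi_\lambda(\rho^{1/a}z,t):=(\rho^{1/a}\varphi_s(z),t),\qquad s=\lambda^{1-d}\rho^{-d}t.
$$
For fixed $L$ and large $\lambda$, this is a diffeomorphism $\cR_\infty(L)\to\cR_\lambda(L)$ that preserves $r$ and $t$ and converges smoothly to the inclusion. By (c), $\Phi_\lambda^*g_\lambda\to g_\infty$ uniformly on $\cR_\infty(L)$. We claim that for $\lambda$ large,
\begin{equation}\label{dist}
\left|\dist_\lambda(\Phi_\lambda x,\Phi_\lambda y)-\dist_\infty(x,y)\right|\le C\delta\qquad\mbox{for all } x,y\in\cR_\infty(D).
\end{equation}

The link of $V$ is compact and connected. A minimizing path in $V$ can therefore be diverted around $\{r<\delta\}$ at the cost of an extra length $C\delta$. So $x$ and $y$ are joined inside $\cR_\infty(D)$ by a path of length at most $\dist_\infty(x,y)+C\delta$. Its image under $\Phi_\lambda$ gives the upper bound for $\dist_\lambda$ in \eqref{dist}.

This upper bound and Lemma~\ref{escape} show that $\cR_\lambda(D)$ lies within distance $CD$ of the origin. By (b), a minimizing geodesic from $\Phi_\lambda x$ to $\Phi_\lambda y$ then stays in $\{r\le L,\ |t|\le L\}$ for some $L\ge D$ independent of $\lambda$. If it stays in $\{r\ge\delta\}$, pulling it back by $\Phi_\lambda$ gives the lower bound. Otherwise, let $\Phi_\lambda x'$ and $\Phi_\lambda y'$ be its first and last points on $\{r=\delta\}$. Pulling back the two outer arcs and using (a) on the middle one, we get
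$$
\dist_\lambda(\Phi_\lambda x,\Phi_\lambda y)\ge\dist_\infty(x,x')+|t(x')-t(y')|+\dist_\infty(y',y)-o(1).
$$
Since $\dist_\infty(x',y')\le|t(x')-t(y')|+2\delta$, this proves \eqref{dist}.

By Lemma~\ref{escape}, $\cR_\lambda(D)$ is $C\delta$-dense in $X_\lambda(D):=W_\lambda\cap\{r\le D,\ |t|\le D\}$, and the origin is within $C\delta$ of a point with $r=\delta$ and $t=0$. In the limit space, $\cR_\infty(D)$ is $\delta$-dense in $X_\infty(D)$, and every point with $r=\delta$ and $t=0$ is at distance $\delta$ from the origin. As $\delta$ is arbitrary, \eqref{dist} shows that $(X_\lambda(D),\dist_\lambda,0)$ converges to $(X_\infty(D),\dist_\infty,0)$. By (b), $X_\lambda(D)$ contains the ball of radius $D/C$ about the origin for large $\lambda$. Since $D$ is arbitrary, the first assertion follows.

Finally, take $\delta=\frac12$ and $D=1$. The set $\cR_\lambda(1)$ lies in a $g_\lambda$-ball of fixed radius about the origin, and its volume tends to that of $\cR_\infty(1)$, which is positive. Hence the $g$-ball of radius $R$ about the origin has volume at least $C^{-1}R^{2n}$ for large $R$. The matching upper bound is the Bishop inequality.
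\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the complete Calabi-Yau metric $g$ of Theorem~\ref{exist}. By Proposition~\ref{cone}, it has Euclidean volume growth and its unique tangent cone at infinity is $\bbC\times V$. The function $\operatorname{Re}P$ is harmonic for $g$, and has bounded gradient because $\omega\ge\tau$. On Euclidean space such a function would be affine. But $\operatorname{Re}P$ is non-constant and has a critical point at the origin, so $g$ is not isometric to the Euclidean metric.
\end{proof}

\end{document}
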